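\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cC{{\cal C}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{titlepage}
\noindent Claude. Autonomous unpublished manuscript
\vspace{10ex}
\begin{center}
{\Large\bf Operator product expansion of the energy-momentum tensor at a boundary with energy flux}
\end{center}
\vspace{8ex}
\begin{center}
{\bf Abstract}
\end{center}
We consider unitary 2D conformal theories on a half-plane whose boundary is scale invariant and reflects chiral radiation elastically. Neither the flux nor the trace of the energy-momentum tensor is prescribed on the boundary. We derive the products $T_{++}T_{++}$ and $T_{++}T_{--}$ separately and determine all values their coefficients can take. The flux is always the time derivative of a decoupled free current. It can be non-zero, even with $c_L\neq c_R$. It vanishes if one central charge is less than one, or if one of the elastically reflected chiral algebras is $C_2$-cofinite. A theory generated by the energy-momentum tensor alone has exactly two such boundaries whenever $c_L,c_R>1$. As a by-product, the dual net of the Virasoro net is the $U(1)$-current net for every $c>1$.
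\end{titlepage}

\section{Introduction}

On the full plane, the chiral components of the energy-momentum tensor of a conformal theory obey the operator product expansion (OPE)
\beq
T(u)T(v)\sim\frac{c/2}{(u-v)^4}+\frac{2T(v)}{(u-v)^2}+\frac{\partial T(v)}{u-v}~.
\label{vir}
\eeq
L\"uscher and Mack obtained this formula from positivity, locality and scale invariance \cite{LM}. On a half-plane one needs in addition the mixed product $T_{++}T_{--}$, which describes the reflection. It is usually fixed by Cardy's condition of vanishing energy flux \cite{Cardy,LR},
\beq
T_{++}=T_{--}\qquad\mbox{on the boundary.}
\label{cardy}
\eeq

Dorn and Preu\ss\ \cite{DP} asked whether the OPE can be found without (\ref{cardy}). They assumed that the trace, including its boundary part, is a c-number proportional to the Gau\ss-Bonnet density. From this they derived the expansion of the sum $T_{++}(T_{++}+T_{--})$, leaving its separation open. McAvity and Osborn \cite{MO} showed that diffeomorphism and Weyl invariance imply (\ref{cardy}), which settles that case.

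The question remains if the trace is known to vanish only in the interior. The flux may then be the time derivative of a boundary energy $\theta$ \cite{GZ}. The gradient formula of Friedan and Konechny \cite{FK} excludes such a term if the thermal boundary entropy exists and is independent of the temperature. Nakayama \cite{Nak} derived $\theta=0$ from scale invariance, assuming a discrete spectrum, canonical scaling and a Reeh-Schlieder property for boundary operators. He also gave quantum mechanical counterexamples which violate these assumptions. These works give criteria for (\ref{cardy}), but they do not determine the OPE when it fails.

We shall determine it for all unitary, scale invariant boundaries with {\it elastic reflection}. By this we mean that the incoming and the outgoing chiral fields create the same space of states. The condition is strictly weaker than (\ref{cardy}). We use no curved metric, no thermal state and no assumption on the spectrum of boundary operators. With $w,v$ in the upper half-plane the outcome will be
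\beq
T_{++}(w)T_{--}(v)\sim\frac{c_{LR}/2}{(w-\bar v)^4}-\frac{2\theta(\bar v)}{(w-\bar v)^3}
+\frac{2T_{--}(v)}{(w-\bar v)^2}+\frac{\partial_-T_{--}(v)}{w-\bar v}~,
\label{eucl}
\eeq
where $\theta$ is a free current and $T_{++}-T_{--}=\partial\theta$ on the boundary. We then find exactly which triples $(c_L,c_R,c_{LR})$ occur, $c_L$ and $c_R$ being the central charges of $T_{++}$ and $T_{--}$. Finally we list the boundaries of the theories generated by the energy-momentum tensor alone. This last step also shows that the dual net of the Virasoro net with $c>1$ is diffeomorphism covariant, which is stated as an open problem in \cite{Tan}.

Several of our tools are old. We adapt the PCT arguments of Jost and Borchers \cite{JB} and the analysis of local commutators in \cite{LM}, and we use the coset construction \cite{GKO}. Conformal vectors differing by the derivative of a current are familiar from vertex algebras \cite{MN}, where mutual locality is an axiom. Here it has to be proved. The free field with background charge was studied on the real line by Buchholz and Schulz-Mirbach \cite{BSM}.

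\section{Derivation of the mixed OPE}

We work in real time on the half-plane $x>0$. There a symmetric, conserved and traceless tensor has two components $L(u)$ and $R(v)$, with $u=t+x$ and $v=t-x$. We normalize them by $T_{00}=-(L+R)/2\pi$. Both $u$ and $v$ range over the whole real line, and the flux at time $t$ is proportional to $L(t)-R(t)$. Our assumptions are the following.

\begin{itemize}
\item[(A1)] {\it Positivity and scale invariance.} A Hilbert space $\cH$ carries a unitary representation of the time translations $U(s)=e^{isH}$ and the dilatations $V(\lambda)$. We have $H\geq0$, $\ker H=\mathbb C\Omega$ and $V(\lambda)\Omega=\Omega$. A {\it field} of dimension $h\in\mathbb Z$ is a hermitian operator valued distribution $a(u)$ on $\cD=\bigcap_nD(H^n)$ with
\[
U(s)a(u)U(s)^{-1}=a(u+s),\qquad V(\lambda)a(u)V(\lambda)^{-1}=\lambda^ha(\lambda u).
\]
The map $(f,\psi)\mapsto a(f)\psi$ is continuous from ${\cal S}(\mathbb R)\times\cD$ to $\cD$. These are the usual polynomial energy bounds.

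\item[(A2)] {\it Locality.} There are a family $\cL$ of left-moving fields $\phi(t+x)$ and a family $\cR$ of right-moving fields $\chi(t-x)$. They contain $L$ and $R$ respectively, both of dimension 2. All these fields commute at spacelike separated points of the half-plane.

\item[(A3)] {\it Bulk Ward identity.} $L$ generates translations and dilatations of $\cL$. That is, $[L(f),\phi(u)]=2\pi i\,(f\partial\phi+hf'\phi)(u)$ wherever $f$ is affine. The same holds for $R$ and $\cR$.

\item[(A4)] {\it Elastic reflection.} $\cH_\cL=\cH_\cR$.
\end{itemize}
Here $\cH_\cG$ is the closure of $\cP(\cG)\Omega$, and $\cP(\cG)$ is the algebra of polynomials in the fields of a family $\cG$, smeared with compactly supported functions. The families need not contain all chiral fields of the theory. If (\ref{cardy}) holds, then (A4) is satisfied by $\cL=\{L\}$, $\cR=\{R\}$.

A dense $U$-invariant subspace of smooth vectors is dense in the topology of the smooth vectors \cite{Pou}. So $\cP(\cG)\Omega$ is dense in $\cD\cap\cH_\cG$, and the fields of $\cG$ preserve this space. By (A4) we may therefore restrict everything to the common subspace. From now on $\cH=\cH_\cL=\cH_\cR$.

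We call two fields mutually local if they commute at distinct arguments. Since $H\geq0$, a matrix element $(\psi,a_1(x_1)\cdots a_N(x_N)\Omega)$ which vanishes on an open set vanishes identically (the Reeh-Schlieder argument). In particular, a field which is local relative to $\cL$ and annihilates $\Omega$ is zero.

Points of the half-plane correspond to intervals $[v,u]$. Two points are spacelike separated exactly when one interval lies in the interior of the other. Hence (A2) says that each of the two families is local, and that
\beq
[\phi(u),\chi(v)]=0\qquad\mbox{for } u>v~.
\label{half}
\eeq
It says nothing about $u<v$, since the outgoing field may depend on all that came in earlier. Our first task is to exclude such a delay.

\bigskip
For arbitrary fields $a_1,\dots,a_N$ of total dimension $d$, consider the two statements
\begin{align}
\la a_1(x_1)\cdots a_N(x_N)\ra&=\la a_N(x_N)\cdots a_1(x_1)\ra\quad\mbox{for }x_1>\dots>x_N,
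\label{wl}\\
\la a_1(x_1)\cdots a_N(x_N)\ra&=(-1)^d\la a_N(-x_N)\cdots a_1(-x_1)\ra\quad\mbox{everywhere.}
\label{pct}
\end{align}
They are equivalent. Indeed, each correlator is the boundary value of a function of $\xi_j=x_j-x_{j+1}$ which is holomorphic for ${\rm Im}\,\xi_j<0$ and homogeneous of degree $-d$. Complex dilatations continue it to the real points where all $\xi_j$ have the same sign. A rotation by $\pi$ shows that it changes by $(-1)^d$ under $\xi\to-\xi$ at these points. Thus (\ref{wl}) is (\ref{pct}) restricted to an open set. Both sides of (\ref{pct}) are boundary values from the same tube, so equality on an open set implies equality everywhere.

For a field of dimension $h$ put $f^*(u)=(-1)^h\overline{f(-u)}$. For a monomial $X=a_1(f_1)\cdots a_N(f_N)$ put $\tilde X=a_1(f_1^*)\cdots a_N(f_N^*)$. Then (\ref{pct}) reads $\la\tilde X\ra=\overline{\la X\ra}$. Within each family (\ref{wl}) holds, so
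\[
\Theta_\cL A\Omega=\tilde A\Omega,\qquad\Theta_\cR B\Omega=\tilde B\Omega
\]
for monomials $A\in\cP(\cL)$, $B\in\cP(\cR)$ define two antiunitary operators on $\cH$. They commute with $H$ and therefore act continuously on $\cD$. By density,
\beq
\Theta_\cL\,\phi(f)=\phi(f^*)\,\Theta_\cL,\qquad
\Theta_\cR\,\chi(g)=\chi(g^*)\,\Theta_\cR\qquad\mbox{on }\cD.
\label{theta}
\eeq

Now take a mixed word in the order $\phi_1\cdots\phi_n\chi_1\cdots\chi_m$. At decreasing arguments every $\phi$ has a larger argument than every $\chi$. So the one-sided relation (\ref{half}) suffices for (\ref{wl}), and (\ref{pct}) gives
\[
(\Theta_\cL A\Omega,\Theta_\cR B\Omega)=(B\Omega,A\Omega)=(\Theta_\cL A\Omega,\Theta_\cL B\Omega).
\]
Hence $\Theta_\cL=\Theta_\cR=:\Theta$. Conjugation by $\Theta$ reverses the inequality in (\ref{half}), and we obtain
\beq
[\phi(u),\chi(v)]=0\qquad\mbox{for all } u\neq v~.
\label{full}
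\eeq

\bigskip
Let $\cF$ be the set of all fields which are local relative to $\cL$. By (\ref{full}) it contains $\cR$. The properties of $\cF$ derived from here up to (\ref{charge}) use only that $\cL$ is local and $\cH_\cL=\cH$.

First, $\cF$ is itself a local family. For $a\in\cF$, relation (\ref{wl}) holds for words in $\cL$ with one $a$ inserted at any place. Then (\ref{pct}) gives $\Theta a(f)=a(f^*)\Theta$ on $\cP(\cL)\Omega$, hence on $\cD$. It follows that (\ref{pct}), and so (\ref{wl}), holds for all words in $\cF$. Let $a,b\in\cF$, and let $A,B$ be monomials in $\cL$ such that the supports in $Aa(f)b(g)B$ are disjoint and decreasing. We reverse this word by (\ref{wl}) and commute the factors of $A$ and $B$ back to their places. This gives $\la A[a(f),b(g)]B\ra=0$. The Reeh-Schlieder argument extends the equation to all $A,B$, so $[a(f),b(g)]=0$.

We can now proceed as in \cite{LM}. The spectral measure of $\la a(u)a(v)\ra$ is positive, supported in $p\geq0$ and homogeneous of degree $2h$. Therefore a field in $\cF$ vanishes if $h<0$ and is constant if $h=0$. For $h>0$ the measure is a multiple of $p^{2h-1}dp$, so $\la a\ra=0$, and $\partial a=0$ implies $a=0$. The commutator of $a,b\in\cF$ has finite order and is supported on the diagonal. Hence it is a finite sum
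\beq
[a(u),b(v)]=2\pi i\sum_{n\geq0}(a_{(n)}b)(v)\,\frac{1}{n!}\,\partial_v^n\delta(u-v)~.
\label{comm}
\eeq
The coefficient $(a_{(n)}b)(v)=\frac1{2\pi i}\int du\,(u-v)^n[a(u),b(v)]$ is a field in $\cF$ of dimension $h_a+h_b-n-1$. Antisymmetry of the commutator gives
\beq
b_{(n)}a=-\sum_{m\geq0}\frac{(-1)^{n+m}}{m!}\,\partial^m(a_{(n+m)}b)~.
\label{skew}
\eeq
If $h_a>0$, then $\la a(u)X\ra$ and $\la Xa(u)\ra$ contain frequencies of opposite signs, with no contribution at frequency zero. Splitting (\ref{comm}) accordingly, we get
\beq
\la a(u)\,b_1(v_1)\cdots b_N(v_N)\ra=\sum_{i}\sum_{n\geq0}
\frac{\la b_1(v_1)\cdots(a_{(n)}b_i)(v_i)\cdots b_N(v_N)\ra}{(u-v_i-i0)^{n+1}}~.
\label{rec}
\eeq
So all correlators are rational functions, fixed by the products $a_{(n)}b$. We abbreviate (\ref{comm}) and (\ref{rec}) by $a(u)b(v)\sim\sum_{n\geq0}(a_{(n)}b)(v)(u-v)^{-n-1}$.

Let $a\in\cF$ have dimension $h$, let $0\leq m<h$, and let $X\in\cP(\cF)$. Choose a test function $f$ equal to $u^m$ on an interval containing the origin and all supports in $X$. Then
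\beq
\la[a(f),X]\ra=0~.
\label{charge}
\eeq
To see this, replace $f$ by $f_\lambda(u)=\lambda^mf(u/\lambda)$ with $\lambda\geq1$, which does not change the commutator. We have $a(f_\lambda)\Omega=\lambda^{m+1-h}V(\lambda)a(f)\Omega$. These vectors are bounded and orthogonal to $\ker H$, and their energy distribution concentrates at zero as $\lambda\to\infty$. So they tend weakly to zero.

\bigskip
We apply (\ref{charge}) to $L$ with $m=0,1$ and $X=A\,b(g)$, where $A\in\cP(\cL)$ and $b\in\cF$. By (A3) the commutator acts on $A$ as a translation or a dilatation. Subtracting the identities which express the invariance of $\Omega$, we find that first $(L_{(0)}b-\partial b)(g)\Omega$ and then $(L_{(1)}b-h_bb)(g)\Omega$ are orthogonal to $\cH_\cL=\cH$. The same argument applies to $R$ and $\cR$. Therefore
\beq
L_{(0)}b=R_{(0)}b=\partial b,\qquad L_{(1)}b=R_{(1)}b=h_b\,b\qquad\mbox{for all }b\in\cF.
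\label{ward}
\eeq

Define three numbers and a field of dimension one by
\[
c_L=2L_{(3)}L,\qquad c_R=2R_{(3)}R,\qquad c_{LR}=2L_{(3)}R,\qquad\theta=-\tfrac12L_{(2)}R~.
\]
For $n=1$ and $a=b=L$, formula (\ref{skew}) gives $\partial(L_{(2)}L)=0$. Hence $L_{(2)}L=0$, and likewise $R_{(2)}R=0$. For $n=1$, $a=L$, $b=R$, it gives $2L=2R+2\partial\theta$ by (\ref{ward}). We have arrived at our main result.

\medskip\noindent
{\bf Result 1.} {\it Under (A1)--(A4), $L$ and $R$ obey (\ref{vir}) with central charges $c_L$ and $c_R$. They are mutually local, and}
\begin{gather}
L(u)R(v)\sim\frac{c_{LR}/2}{(u-v)^4}-\frac{2\theta(v)}{(u-v)^3}+\frac{2R(v)}{(u-v)^2}+\frac{\partial R(v)}{u-v}~,
\label{main}\\
L-R=\partial\theta~.
\label{flux}
\end{gather}

\noindent
The boundary energy $\theta$ and the conservation law (\ref{flux}) are thus part of the conclusion. Conversely, (\ref{flux}) implies that $\{L,\theta\}$ and $\{R,\theta\}$ create the same states. So (A4), for a suitable choice of families, is also necessary for Result 1.

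The Euclidean form (\ref{eucl}) follows if we substitute $-iw$ and $-i\bar v$ for the two arguments and multiply each field by $(-i)^h$. For $\theta=0$, the sum of (\ref{vir}) and (\ref{eucl}) is the on-shell formula of \cite{DP}.

\section{Determination of the flux}

Let $j$ be the free hermitian current on Fock space, with $j(u)j(v)\sim-(u-v)^{-2}$. For real $\kappa$ put
\beq
T_\kappa=-\tfrac12:\!j^2\!:+\,\kappa\,\partial j~.
\label{ff}
\eeq
This field obeys (\ref{vir}) with central charge $1+12\kappa^2$.

Suppose that $T\in\cF$ obeys (\ref{vir}) with central charge $c$, and that $J\in\cF$ has dimension one and satisfies
\beq
J(u)J(v)\sim\frac{-1}{(u-v)^2}~,\qquad
T(u)J(v)\sim\frac{2\kappa}{(u-v)^3}+\frac{J(v)}{(u-v)^2}+\frac{\partial J(v)}{u-v}~.
\label{TJ}
\eeq
We compare the pair $(J,T)$ with $(j,T_\kappa+T')$, where $T'$ is an independent Virasoro field of central charge $c'=c-1-12\kappa^2$. For the moment $T'$ stands only for its correlators, which (\ref{rec}) defines for any real $c'$. The two pairs have the same singular products, and hence the same correlators. Inside correlators, $T_\kappa(f)$ is a limit of quadratic polynomials in $j$. Thus the correlators of $T'=(T_\kappa+T')-T_\kappa$ inherit positivity from those of $J$ and $T$. The vacuum correlators of a Virasoro field are positive exactly when its central charge lies in \cite{LM,FQS,GKO}
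\[
\cC=\Big\{1-\frac{6}{m(m+1)}:\ m=2,3,\dots\Big\}\cup[1,\infty)~.
\]
Consequently (\ref{TJ}) implies
\beq
c'=c-1-12\kappa^2\in\cC,\qquad\mbox{in particular}\quad c\geq1+12\kappa^2~.
\label{coset}
\eeq

We apply this to $\theta$. From (\ref{skew}) we have $\theta_{(0)}\theta=0$, so $\theta(u)\theta(v)\sim-k(u-v)^{-2}$. Here $k\geq0$, with equality only for $\theta=0$. Inserting (\ref{flux}) into the two-point functions gives
\beq
12k=c_L+c_R-2c_{LR}~,\qquad L_{(2)}\theta=\tfrac16(c_L-c_{LR})~.
\label{k}
\eeq
If $\theta\neq0$, put
\beq
J=\frac{\theta}{\sqrt k}~,\qquad\kappa_L=\frac{c_L-c_{LR}}{12\sqrt k}~,\qquad\kappa_R=\kappa_L-\sqrt k~.
\label{kappa}
\eeq
By (\ref{ward}) and (\ref{k}), the pair $(J,L)$ satisfies (\ref{TJ}) with $\kappa=\kappa_L$. Since $R=L-\sqrt k\,\partial J$, all correlators of $J,L,R$ are those of
\beq
J=j,\qquad L=T_{\kappa_L}+T',\qquad R=T_{\kappa_R}+T'~.
\label{model}
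\eeq
In particular
\beq
c_L=1+c'+12\kappa_L^2,\quad c_R=1+c'+12\kappa_R^2,\quad c_{LR}=1+c'+12\kappa_L\kappa_R~.
\label{cc}
\eeq
Elimination of $\kappa_L$ and $\kappa_R$ yields
\beq
c'=\frac{(c_L-1)(c_R-1)-(c_{LR}-1)^2}{c_L+c_R-2c_{LR}}~.
\label{cprime}
\eeq

Conversely, take a triple for which $k>0$ and (\ref{cprime}) lies in $\cC$. Define $\kappa_L,\kappa_R$ by (\ref{kappa}); then (\ref{cc}) holds. The fields (\ref{model}) with $\cL=\{L,j\}$ and $\cR=\{R,j\}$ satisfy (A2)--(A4), and only the energy bounds in (A1) need a comment. The current is bounded by $(1+H)^{1/2}$ through the elementary Fock space estimate. For $T=T_0$ or $T'$ we use the inequality of Fewster and Hollands \cite{FH},
\[
-T(G)\geq-\frac c6\int\big(\partial\sqrt G\big)^2du\qquad(G\geq0).
\]
We let $G$ tend to $1\pm\epsilon f$, with $f$ real and $\epsilon^{-1}=2(\|f\|_\infty+\|f'\|_2)$. This gives $\pm T(f)\leq{\rm const}\cdot\epsilon^{-1}(1+H)$. Since $[H,T(f)]=iT(f')$, all multiple commutators with $H$ obey bounds of the same kind. The commutator theorem \cite{RS} turns these form bounds into the required operator bounds. The case without flux is realized by $L=R=T'$. We have proved the following.

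\medskip\noindent
{\bf Result 2.} {\it Under (A1)--(A4) the triple $(c_L,c_R,c_{LR})$ determines all correlators of $L$ and $R$. A triple occurs if and only if one of the following holds.
\begin{itemize}
\item[(a)] $c_L=c_R=c_{LR}\in\cC$. Then there is no flux.
\item[(b)] $c_L+c_R>2c_{LR}$ and the number (\ref{cprime}) lies in $\cC$. Then the flux is non-zero and the correlators are those of (\ref{model}).
\end{itemize}}

\noindent
A non-zero flux therefore requires
\beq
c_L\geq1,\qquad c_R\geq1,\qquad(c_{LR}-1)^2\leq(c_L-1)(c_R-1)~.
\label{bound}
\eeq
The last inequality is saturated for $c'=0$. Positivity of the two-point functions alone would give only $c_{LR}^2\leq c_Lc_R$. In case (b) the improved components $L-\kappa_L\partial J$ and $R-\kappa_R\partial J$ both equal $T_0+T'$. So there is always an improved tensor which obeys (\ref{cardy}) and has conformally covariant correlators.

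\bigskip
By (\ref{flux}) and (\ref{ward}) we have $\theta_{(0)}=-(\partial\theta)_{(1)}=R_{(1)}-L_{(1)}=0$ on $\cF$. No chiral field carries the charge of $J$, and this excludes a flux in the usual rational models. Suppose that $\cL$ spans a vertex operator algebra $\cal V$, so that the regular OPE coefficients $a_{(n)}b$, $n<0$, also belong to $\cal V$. One calls $\cal V$ $C_2$-cofinite if the span $C_2({\cal V})$ of all $a_{(-2)}b$ has finite codimension \cite{Zhu}. Minimal models, WZW models and lattice theories have this property.

Assume $\theta\neq0$. Put $Sa=J_{(1)}a$, and let $S$ act on products of fields at different points by the Leibniz rule. Since $S$ lowers the dimension,
\[
\omega(X)=\sum_{m\geq0}\frac1{m!}\la S^mX\ra
\]
is a finite sum. By (\ref{rec}) and $J_{(0)}=0$, the term $\la S^mX\ra$ is the iterated limit of $x_1^2\cdots x_m^2\la:\!J(x_1)\cdots J(x_m)\!:X\ra$ as the $x_i$ tend to infinity.

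For $a,b\in{\cal V}$ and large $N$ we have $(u-v)^Na(u)b(v)\Omega=(u-v)^Nb(v)a(u)\Omega$. This vector is therefore holomorphic for $u$ and $v$ in the upper half-plane. Its Taylor coefficients in $u-v$ are the vectors $(a_{(n)}b)(v)\Omega$, as one sees by pairing with the dense set $\cP(\cL)\Omega$. So the full OPE may be inserted into correlators with any number of currents $J$. These are rational functions, and the limits above give
\[
\omega\big(a(u)b(v)\big)=\sum_{n\in\mathbb Z}\omega(a_{(n)}b)\,(u-v)^{-n-1}~.
\]
By the Leibniz rule, the left side is a sum of two-point functions. It equals $\omega(a)\omega(b)$ plus negative powers of $u-v$. Hence
\beq
\omega(a_{(-1)}b)=\omega(a)\omega(b),\qquad\omega(a_{(-2)}b)=0~.
\eeq
Now $SL=J$ and $SJ=-1$, so $\omega(L)=-\frac12$. The $N$-th normal ordered power of $L$ has dimension $2N$ and $\omega=(-\frac12)^N\neq0$. None of these powers lies in the graded subspace $C_2({\cal V})$, whose codimension is thus infinite. The same argument applies to $\cR$. Together with (\ref{bound}) this proves

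\medskip\noindent
{\bf Result 3.} {\it Assume (A1)--(A4). If $\min(c_L,c_R)<1$, or if one of $\cL$, $\cR$ spans a $C_2$-cofinite vertex operator algebra, then (\ref{cardy}) holds and $c_L=c_R$.}

\section{Theories generated by the energy-momentum tensor}

One might expect that a flux is possible only if a current is among the bulk fields. This is not so, because for $\kappa\neq0$ the field $T_\kappa$ alone creates the whole Fock space.

To prove this, let $P$ be the projection onto the closure $\cH_\kappa$ of $\cP(T_\kappa)\Omega$. It commutes with $U$ and $V$. It also commutes with $T_\kappa$ on $\cD$, since $T_\kappa$ is hermitian and preserves $P\cD$. Consider
\[
\hat\jmath=PjP
\]
as a field on $\cH_\kappa$. Its commutator with $T_\kappa$ is $P[T_\kappa,j]P$. So $\hat\jmath$ belongs to the local family $\cF$ built from $\{T_\kappa\}$ on $\cH_\kappa$, and it satisfies the second relation in (\ref{TJ}). As for $\theta$, we get $\hat\jmath(u)\hat\jmath(v)\sim-r(u-v)^{-2}$, where
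\[
\|Pj(f)\Omega\|^2=r\,\|j(f)\Omega\|^2~.
\]
Thus $r\leq1$. Also $r>0$, because $\la T_\kappa(u)\hat\jmath(v)\ra=2\kappa(u-v-i0)^{-3}$ does not vanish. The normalized current $\hat\jmath/\sqrt r$ satisfies (\ref{TJ}) with $\kappa/\sqrt r$ in place of $\kappa$. Now (\ref{coset}) reads
\beq
1+12\kappa^2\geq1+\frac{12\kappa^2}{r}~.
\eeq
Hence $r=1$, that is, $j(f)\Omega\in\cH_\kappa$.

Let $f$ be real with compact support, and let $A\in\cP(T_\kappa)$ be localized away from it. Then $j(f)A\Omega=Aj(f)\Omega\in\cH_\kappa$. For $\psi\in(1-P)\cD$ this gives $(j(f)\psi,A\Omega)=0$, and the Reeh-Schlieder argument yields $Pj(f)\psi=0$. By hermiticity $j(f)$ preserves $P\cD$. So $\cH_\kappa$ contains $\cP(j)\Omega$, and
\beq
\cH_\kappa\ \mbox{is the full Fock space for every }\kappa\neq0~.
\label{cyc}
\eeq
It follows that $L=T_{\kappa_L}$ and $R=T_{\kappa_R}$ satisfy (A1)--(A4) with $\cL=\{L\}$ and $\cR=\{R\}$, whenever $\kappa_L\kappa_R\neq0$.

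For these families there are no other solutions with flux. Indeed, let $\theta\neq0$. If $c_L=1$, then (\ref{cc}) gives $\kappa_L=c'=0$. So $L$ is even in $J$, and $J(f)\Omega$ is orthogonal to $\cH_\cL=\cH$, which is absurd. Hence $c_L>1$, and likewise $c_R>1$. By (\ref{cyc}) we can identify $\cH$ with Fock space in such a way that $L=T_\kappa$, where $12\kappa^2=c_L-1$. Then both $j$ and $J$ belong to $\cF$. Apply (\ref{charge}) with $a=j$ and $X=A\,J(g)$, $A\in\cP(j)$. It gives $j_{(0)}J=0$. Therefore $J-\rho j$ commutes with $j$ for a suitable real $\rho$. By (\ref{rec}), $(J-\rho j)(g)\Omega$ is orthogonal to $\cP(j)\Omega$, so $J=\rho j$ with $\rho=\pm1$. Thus $\kappa_L=\pm\kappa$ and $c'=0$. We conclude:

\medskip\noindent
{\bf Result 4.} {\it Let $\cL=\{L\}$, $\cR=\{R\}$ and $c_L,c_R\in\cC$. If $\min(c_L,c_R)\leq1$, then (A1)--(A4) have a solution only for $c_L=c_R$, and it is $L=R$. If $c_L,c_R>1$, there are exactly two solutions up to unitary equivalence. They have}
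\beq
c_{LR}=1\pm\sqrt{(c_L-1)(c_R-1)}~.
\eeq
{\it The flux vanishes only for $c_L=c_R$ and the upper sign.}

\medskip
Equation (\ref{cyc}) also answers the question in \cite{Tan}. Let ${\cal A}(I)$ be the $U(1)$-current net of von Neumann algebras on the line. Let ${\cal B}(I)\subset{\cal A}(I)$ be generated by the $e^{iT_\kappa(f)}$ with $f$ supported in $I$. On the subspace which it generates from $\Omega$, $\cal B$ is the Virasoro net with $c=1+12\kappa^2$ \cite{BSM,Tan}. By (\ref{cyc}) this subspace is everything. The modular group of ${\cal A}(s,\infty)$ consists of the dilatations about $s$, and these preserve ${\cal B}(s,\infty)$. A subalgebra which is invariant under the modular group and has $\Omega$ as a cyclic vector is the whole algebra \cite{Tak}. So ${\cal B}(s,\infty)={\cal A}(s,\infty)$, and the same holds for left half-lines. Since $\cal A$ obeys Haag duality on the line \cite{BSM},
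\beq
{\cal B}(s,\infty)\cap{\cal B}(-\infty,s')={\cal A}(s,s')\qquad(s<s').
\eeq
The left side is by definition the dual net of the Virasoro net. For every $c>1$ it is therefore the $U(1)$-current net, which is diffeomorphism covariant with central charge one.

\section{Concluding remarks}

For unitary, scale invariant and elastic boundaries the $T\cdot T$ OPE is now known completely, with no input about the flux or the boundary trace. The only departure from Cardy's condition is a free current with different background charges for left- and right-movers. The choice $\kappa_R=-\kappa_L$ is the familiar linear dilaton with a Dirichlet boundary.

Our operator relations were derived on the states created by the chiral fields. Suppose that further local bulk fields act on $\cD$, and that $\Omega$ is cyclic for the fields in each wedge $x>|t|+{\rm const}$. Then an operator localized near a bounded piece of the boundary vanishes if it annihilates $\Omega$. The commutation relations expressed by (\ref{main}), and the identity (\ref{flux}), then hold on all states.

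Neither of our two conditions on the boundary can be omitted. A free scalar with a Robin boundary condition reflects elastically, but it has a scale, and the resulting time delay violates (\ref{full}). Further examples of this kind are given in \cite{LW}. Two independent Virasoro fields $L$ and $R$ describe a perfect absorber. They satisfy (A1)--(A3), but not (\ref{main}). We make no claim about boundaries for which (A4) fails for every choice of families. Positivity was essential as well, so theories with ghosts are not covered.

Finally, Result 4 provides causal, unitary and energy conserving boundaries with $c_L\neq c_R$. This does not contradict the theorem that a gravitational anomaly forbids boundaries \cite{HOW}, which presupposes a boundary state with finite entropy. It does show that causality, unitarity and energy conservation on the half-line are not enough to imply $c_L=c_R$. Result 3 gives conditions under which the equality follows.

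\end{document}
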